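\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rot}{rot}
\newcommand{\FF}{\mathbb{F}_2}
\numberwithin{equation}{section}
\begin{document}

\title{The Braid Index Of Alternating Links With Lone Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crossing of a link diagram is called lone if no other crossing joins the same two Seifert circles. Diao, Hetyei and Liu proved that the braid index $b$ of an alternating link equals the number $s$ of Seifert circles in a reduced alternating diagram exactly when the number $\ell$ of lone crossings is zero. For arbitrary $\ell$, Murasugi and Przytycki conjectured that $s-b$ is the index of the Seifert graph. We prove that $b=s-\ell$ for every alternating diagram in which a cycle of $2k$ Seifert circles never carries more than $k-2$ lone crossings. For special alternating diagrams we go further. We show that $b\ge s-\ell$ always holds and characterize equality. We prove the conjecture when no Seifert circle meets two lone crossings, and we prove it up to an absolute constant factor with no assumption on the lone crossings. These results on special diagrams come from a new lower bound for the braid index, based on convex surfaces and the invariant $\tau$ rather than on the HOMFLY polynomial.
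\end{abstract}

\maketitle

\section{Introduction}

A reduced alternating diagram displays several invariants of its link. The best known is the crossing number. Tait conjectured that such a diagram has as few crossings as possible, and Kauffman, Murasugi and Thistlethwaite confirmed this by means of the Jones polynomial. One would like to read off in the same way the {\em braid index} $b(L)$ of an oriented link $L$, which is the least number of strands in a braid whose closure is $L$.

Two general estimates are available. By Yamada's theorem \cite{Ya}, $b(L)$ is at most the number $s(D)$ of Seifert circles in any diagram $D$ of $L$. By the Morton--Franks--Williams (MFW) inequality \cite{FW,Mo}, $2b(L)-2$ is at least the $a$-span of the HOMFLY polynomial. To describe what is known beyond this we use the {\em Seifert graph} $G_S(D)$. Its vertices are the Seifert circles, and two circles sharing $m\ge 1$ crossings are joined by one edge of weight $m$. This graph is simple, planar and bipartite. An edge of weight one, or the crossing it represents, is called {\em lone}, and the other edges are called {\em heavy}. Let $\ell(D)$ be the number of lone edges. Diao, Hetyei and Liu \cite{DHL} proved that a reduced alternating diagram satisfies $b(L)=s(D)$ if and only if $\ell(D)=0$.

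Their theorem does not say how large $s(D)-b(L)$ is when $\ell(D)>0$. Call a set $F$ of lone edges {\em independent} if every cycle of $G_S(D)$ has fewer than half of its edges in $F$, and let $\ind(D)$ be the largest size of such a set. By a theorem of Traczyk \cite{Tr} this is the index of Murasugi and Przytycki \cite{MP}. They showed that $b(L)\le s(D)-\ind(D)$, and they conjectured that
\begin{equation}\label{conj}
b(L)=s(D)-\ind(D)\quad\text{for every alternating diagram $D$.}
\end{equation}
Besides the families treated in \cite{MP}, the known cases include 2-bridge links and fibered alternating links \cite{Mu}, knots of genus at most four \cite{St1}, and links of braid index at most four \cite{St3}. The work closest to ours is that of Diao, Ernst, Hetyei and Liu \cite{DEHL}. They determine the braid index for diagrams assembled by certain attaching operations from cycles of Seifert circles and from diagrams without lone crossings, and in particular for alternating Montesinos links. Alekseev \cite{Al1,Al2} has studied the equality $b(L)=s(D)$ for classes of non-alternating diagrams. One obstacle to \eqref{conj} is that the MFW inequality is strict for some alternating links \cite{MP}.

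We prove two theorems. Neither requires the diagram to be built in any particular way. The first concerns arbitrary alternating diagrams, and its case $\ell(D)=0$ is the harder direction of the theorem of \cite{DHL}.

\begin{theorem}\label{main}
Let $D$ be an alternating diagram of a link $L$. Suppose that, for every $k$, each cycle of length $2k$ in $G_S(D)$ contains at most $k-2$ lone edges. Then $b(L)=s(D)-\ell(D)$, and equality holds in the MFW inequality.
\end{theorem}

A diagram on the sphere is {\em special} if none of its Seifert circles has Seifert circles on both sides. Every connected alternating diagram is a star product of special ones. For special diagrams we can replace $k-2$ by the optimal value $k-1$, and we obtain an estimate valid for every arrangement of lone crossings.

\begin{theorem}\label{main2}
Let $D$ be a connected special alternating diagram of a link $L$.
\begin{enumerate}
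\item We have
$$\ind(D)\ \le\ s(D)-b(L)\ \le\ \min\{\ell(D),\,32\ind(D)\}.$$
\item $b(L)=s(D)-\ell(D)$ if and only if, for every $k$, each cycle of length $2k$ in $G_S(D)$ contains at most $k-1$ lone edges.
\item If no Seifert circle meets two lone crossings, then
$$b(L)=s(D)-\ind(D)=s(D)-\ell(D)+t,$$
where $t$ is the largest number of edge-disjoint cycles of $G_S(D)$ along which lone and heavy edges alternate.
\item The formula \eqref{conj} also holds if $\ind(D)\ge \ell(D)-1$, or if $\ind(D)=1$ and $\ell(D)\ne3$.
\end{enumerate}
\end{theorem}

Thus \eqref{conj} predicts $s(D)-b(L)$ within a constant factor for all special alternating links. We do not prove \eqref{conj} in full, even for these links.

The two proofs are quite different. Theorem \ref{main} is the easier one, and follows by a skein induction starting from \cite{DHL}. For Theorem \ref{main2} we use contact geometry to turn a closed braid representing $L$ into a binary linear code, whose length is controlled by the number of strands. We then show that such a code cannot be short.

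The paper is organized as follows. Section \ref{s2} recalls what we need about the HOMFLY polynomial. Section \ref{s3} constructs the code. In Section \ref{s4} we derive from it a lower bound for the braid index and prove two lemmas on planar graphs. The main theorems are proved in Section \ref{s5}, and Section \ref{s6} discusses a consequence and what remains open.

\section{HOMFLY polynomial and independent sets}\label{s2}

Write $c(D)$ for the number of crossings of $D$ and $w(D)$ for its writhe. Let $D_+$, $D_-$ and $D_0$ be diagrams that differ at one place only, where they have a positive crossing, a negative crossing and the oriented smoothing. The HOMFLY polynomial $P(D)$ is the link invariant that equals $1$ on the unknot and satisfies
\begin{equation}\label{skein}
aP(D_+)-a^{-1}P(D_-)=zP(D_0).
\end{equation}
Let $E(D)$ and $e(D)$ be the largest and smallest exponents of $a$ in $P(D)$. The MFW inequality reads $E(D)-e(D)\le 2b(L)-2$. If $\overline D$ is the mirror image of $D$, then $e(D)=-E(\overline D)$.

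The following estimates are due to Murasugi and Przytycki \cite{MP}. A gap in their argument was repaired by Stoimenow \cite{St1,St2}, and the formulation in terms of cycles uses \cite{Tr}.

\begin{proposition}\label{upper}
Let $D$ be a diagram of $L$, not necessarily alternating, and let $F$ be an independent set containing $j$ negative crossings. Then
$$b(L)\le s(D)-|F|\quad\text{and}\quad E(D)\le s(D)-w(D)-1-2j.$$
\end{proposition}

The next statement is established in the proof of the main theorem of \cite{DHL}; see also \cite[Theorem 4.1]{DEHL}.

\begin{proposition}\label{base}
If $D$ is alternating and $\ell(D)=0$, then $E(D)=s(D)-w(D)-1$.
\end{proposition}

Such a diagram is automatically reduced, because a nugatory crossing is lone. It need not be connected, because the formula $P(D_1\sqcup D_2)=(a-a^{-1})z^{-1}P(D_1)P(D_2)$ extends the statement to split unions.

\section{Seifert surfaces and dividing curves}\label{s3}

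In this section $D$ is a connected special alternating diagram of $L$. All its crossings have the same sign. Since mirroring changes neither $b(L)$ nor $G_S(D)$, we take them to be negative.

Seifert's algorithm gives a surface $\Sigma$ made of $s(D)$ disjoint disks in the projection sphere and one half-twisted band for each crossing. The two sides of a band run in opposite directions along it and cross negatively. Hence two strands running through a band in the same direction cross positively: the half twist is right-handed.

The surface $\Sigma$ deformation retracts to the multigraph $\widehat G$ that has one vertex for each Seifert circle and one edge for each crossing. For a graph $G$ we write $Z(G)=H_1(G;\FF)$. We regard a member $x$ of $Z(G)$ as a set of edges with even degree at every vertex, and we write $|x|$ for its size. Likewise $|v|$ is the number of nonzero coordinates of a vector $v\in\FF^h$.

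Let $\gamma$ be an oriented simple closed curve in $\Sigma$. For an edge $f$ of $\widehat G$, let $\gamma_f$ be the algebraic number of times that $\gamma$ runs through the band $f$. If $\gamma$ is Legendrian in the standard contact sphere, let $\tw(\gamma)$ be the twisting of its contact framing relative to the framing given by $\Sigma$.

\begin{lemma}\label{curve}
If $\gamma$ is Legendrian after some isotopy of $\Sigma$ in $S^3$, then
$$\tw(\gamma)\le-1-\tfrac12\sum_f|\gamma_f|.$$
\end{lemma}

\begin{proof}
We use the concordance homomorphism $\tau$ of Ozsv\'ath and Szab\'o, which changes sign under mirroring, and two inequalities for it. By \cite{Pl}, every Legendrian knot $K$ satisfies $\tb(K)\le 2\tau(K)-1$. By \cite[Theorem 1.1]{OS}, if a knot $K$ bounds a smooth disk in a punctured connected sum of copies of $\overline{\mathbb{CP}}{}^2$, and the class of the disk has coordinates $d_i$ in the standard basis, then
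\begin{equation}\label{adj}
2\tau(K)\le\sum_i\bigl(d_i^2-|d_i|\bigr).
\end{equation}

Return $\Sigma$ to its original position, and isotope $\gamma$ in $\Sigma$ so that it meets each band in arcs parallel to the core. In the resulting diagram of $\gamma$ all crossings lie in the bands, and the strands in each band form a right-handed half twist. In the band $f$, every strand of $\gamma$ crosses every strand of a parallel copy of $\gamma$ in $\Sigma$ once, and the signs of these crossings add up to $\gamma_f^2$. So the framing of $\gamma$ given by $\Sigma$ is $\frac12\sum_f\gamma_f^2$.

Changing all crossings makes every half twist left-handed. Therefore $\gamma$ is obtained from its own mirror image $\overline\gamma$ by adding a right-handed full twist at each band. Let $-\overline\gamma$ be the concordance inverse of $\overline\gamma$, and take a slice disk for $\overline\gamma\,\#\,(-\overline\gamma)$ in $B^4$. Attach a $(-1)$-framed 2-handle along a small circle around each band. The new boundary is again $S^3$, and in it the knot has become $\gamma\,\#\,(-\overline\gamma)$. The class of the disk has coordinates $\pm\gamma_f$. Since $\tau(\gamma\,\#\,(-\overline\gamma))=2\tau(\gamma)$, inequality \eqref{adj} gives $4\tau(\gamma)\le\sum_f(\gamma_f^2-|\gamma_f|)$. Hence
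$$\tw(\gamma)=\tb(\gamma)-\tfrac12\sum_f\gamma_f^2\le 2\tau(\gamma)-1-\tfrac12\sum_f\gamma_f^2\le-1-\tfrac12\sum_f|\gamma_f|.\qedhere$$
\end{proof}

We apply this lemma to curves on a convex Seifert surface, in the spirit of Kanda \cite{Ka} and of Etnyre and Honda \cite{EH}. The following facts are standard.

(C1) The closure of an $n$-strand braid with exponent sum $\omega$ is a transverse link with self-linking number $\omega-n$. Moreover $|\omega|-n\le-\chi(\Sigma)$ for every Seifert surface $\Sigma$ of this link \cite{Be}.

(C2) A transverse link is smoothly isotopic to a Legendrian link for which $\tb-\rot$ equals the given self-linking number. Negative stabilization preserves $\tb-\rot$ and lowers the contact framing \cite{Et}.

(C3) If a Seifert surface has Legendrian boundary with $\tw<0$ on each component, then it can be made convex by an isotopy fixing the boundary. Its dividing set $\Gamma$ is a properly embedded 1-manifold that meets every boundary component. It splits the surface into parts $R_+$ and $R_-$, which lie on opposite sides of each component of $\Gamma$. The boundary link has $\tb=-\frac12|\Gamma\cap\partial\Sigma|$ and $\rot=\chi(R_+)-\chi(R_-)$ \cite{Ho,Ka}.

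(C4) Let $\gamma$ be a simple closed curve transverse to $\Gamma$, and suppose that the boundary of every component of $\Sigma\setminus(\Gamma\cup\gamma)$ meets $\Gamma$. Then after an isotopy of $\Sigma$ the curve $\gamma$ is Legendrian with $\tw(\gamma)=-\frac12|\gamma\cap\Gamma|$ \cite{Ho}.

\begin{proposition}\label{code}
There are an integer $h\le b(L)+c(D)-s(D)$ and a linear map $\psi\colon Z(\widehat G)\to\FF^h$ such that $|x|<2|\psi(x)|$ for every nonzero $x\in Z(\widehat G)$.
\end{proposition}

\begin{proof}
Put $\chi=\chi(\Sigma)=s(D)-c(D)$. By (C1), a closed braid with $b(L)$ strands representing $L$ has exponent sum at least $\chi-b(L)$. So by (C2) and (C3) we can isotope $\Sigma$ to a convex surface as in (C3) whose boundary satisfies
\begin{equation}\label{sl}
\tb-\rot\ge\chi-2b(L).
\end{equation}

Call the components of $R_+$ and $R_-$ {\em regions}. Every boundary circle of a region meets $\Gamma$. Suppose that some region is not a disk. If it has positive genus, choose a curve $\gamma$ in its interior that does not separate it. Otherwise it has at least two boundary circles, and we choose $\gamma$ parallel to one of them. In both cases (C4) makes $\gamma$ Legendrian with $\tw(\gamma)=0$, contrary to Lemma \ref{curve}. So all regions are disks. Since $\Sigma$ is connected and is not a sphere, $\Gamma$ has no closed component.

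Let $\Gamma$ consist of $m$ arcs, and let $R_\pm$ consist of $n_\pm$ disks. Then $\chi=n_++n_--m$ and
$$\tb-\rot=-m-n_++n_-=\chi-2n_+.$$
By \eqref{sl} we have $n_+\le b(L)$. Therefore the number $h=m-n_-=n_+-\chi$ is at most $b(L)+c(D)-s(D)$.

Let $H\subset\Sigma$ be the bipartite graph with one vertex in each region and one edge across each arc of $\Gamma$. It is a deformation retract of $\Sigma$, so there is an isomorphism $x\mapsto x'$ from $Z(\widehat G)$ to $Z(H)$. A cycle of length $r$ in $H$ is a simple closed curve $\gamma$ that crosses $\Gamma$ exactly $r$ times and satisfies the hypothesis of (C4). Lemma \ref{curve} then gives $\sum_f|\gamma_f|\le r-2$. Splitting $x'$ into edge-disjoint cycles, we conclude that $|x|<|x'|$ whenever $x\ne0$.

Every edge of $H$ has exactly one end in $R_-$. Discard one edge at each of the $n_-$ vertices in $R_-$, and let $\psi(x)$ record which of the remaining $h$ edges belong to $x'$. At each of these vertices $x'$ has an even number of edges, so at least half of them are recorded. Thus $|x'|\le2|\psi(x)|$.
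\end{proof}

\section{Codes, cycles and stars}\label{s4}

Our bound on the length of a code is the following lemma. It is similar in spirit to the bounds of Gabidulin and Kl{\o}ve \cite{GK} on uniquely correctable errors.

\begin{lemma}\label{count}
Let $\mathcal H$ and $\mathcal Y$ be finite lists of linear functionals on a finite-dimensional $\FF$-vector space $W$, with no member of $\mathcal Y$ equal to zero. Suppose that at each nonzero vector, more members of $\mathcal H$ than of $\mathcal Y$ take the value $1$. Then $|\mathcal H|\ge|\mathcal Y|+\dim W$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. If $W=0$, then $\mathcal Y$ is empty. If $W\neq0$, then some nonzero functional $g$ occurs more often in $\mathcal H$ than in $\mathcal Y$, since otherwise the hypothesis would fail at every vector. Delete all copies of $g$ from both lists and restrict the other functionals to $\ker g$. The only functionals vanishing on $\ker g$ are $0$ and $g$, so the hypotheses still hold. The dimension has dropped by one, and $|\mathcal H|-|\mathcal Y|$ has dropped by at least one.
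\end{proof}

All parts of Theorem \ref{main2} will follow from the next bound.

\begin{theorem}\label{lower}
Let $D$ be a connected special alternating diagram of $L$. Let $U$ be a subspace of $Z(G_S(D))$, and let $J$ be a set of lone edges, each lying in some member of $U$. Suppose that in every member of $U$, the edges that are heavy or belong to $J$ make up at most half of the edges. Then
$$b(L)\ge s(D)-\ell(D)+\dim U+|J|.$$
\end{theorem}

\begin{proof}
Let $\mu$ be the number of heavy edges. Define $\pi\colon Z(\widehat G)\to Z(G_S(D))$ by putting an edge in $\pi(x)$ when $x$ contains an odd number of its crossings. This map is onto, and its kernel has dimension $c(D)-\ell(D)-\mu$. So $W=\pi^{-1}(U)$ has dimension $\dim U+c(D)-\ell(D)-\mu$.

Choose one crossing from each heavy edge. Let $Y$ consist of these crossings together with $J$, and let $\mathcal Y$ be the list of the corresponding coordinate functionals on $W$. None of them is zero. For $J$ this is assumed, and any two crossings of one heavy edge form a member of $W$.

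Let $x\in W$. Suppose that $\pi(x)$ has $p$ heavy edges and $q$ lone edges, of which $j$ are in $J$. By hypothesis $p+2j\le q$. If $x$ contains the chosen crossing of a heavy edge, then either $x$ contains a second crossing of that edge or the edge lies in $\pi(x)$. Since $|x|-q$ crossings of $x$ belong to heavy edges, we get
$$2|x\cap Y|\le(|x|-q)+p+2j\le|x|.$$
With $\psi$ as in Proposition \ref{code}, this gives $|x\cap Y|<|\psi(x)|$ for all nonzero $x\in W$. Apply Lemma \ref{count}, taking for $\mathcal H$ the $h$ coordinates of $\psi$. We obtain
$$b(L)+c(D)-s(D)\ge h\ge(\mu+|J|)+(\dim U+c(D)-\ell(D)-\mu).\qedhere$$
\end{proof}

For example, suppose that $G_S(D)$ is a cycle of $2k$ lone edges. Taking $\dim U=1$ and $|J|=k$ gives $b(L)\ge k+1$, which is the correct value.

The next two lemmas are needed only to compare this bound with $\ind(D)$ in Theorem \ref{main2}(1). Given a vertex $u$ of $G_S(D)$, call two neighbors of $u$ {\em related} if they have a common neighbor other than $u$.

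\begin{lemma}\label{leaves}
Let $P$ be a set of neighbors of $u$. There is a set $T\subseteq P$ of pairwise unrelated vertices and a partition of $P$ into at most $2|T|$ classes, such that each class is a single vertex or has a common neighbor other than $u$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, and assume that $P$ is nonempty. Consider the plane subgraph spanned by $u$, $P$ and the vertices $v\ne u$ having at least two neighbors in $P$. Replace each such $v$ by a cycle through its neighbors in $P$, in their order around $v$, or by one edge if there are just two. The result is a plane graph in which $u$ is adjacent to all of $P$. So the graph on $P$ is outerplanar, and some $t\in P$ has at most two neighbors in it.

Let $N$ consist of $t$ and the members of $P$ related to $t$. Suppose that some $v\ne u$ is adjacent to $t$ and to at least two other members of $P$. Then $t$ has two neighbors in the outerplanar graph, and $v$ is adjacent to both. There is only one such $v$, since two of them would form a $K_{3,3}$ together with $u$. It follows that $v$ is adjacent to all of $N$. If there is no such $v$, then $|N|\le3$. In either case $N$ splits into at most two classes of the required kind. Put $t$ in $T$ and apply the induction hypothesis to $P\setminus N$.
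\end{proof}

\begin{lemma}\label{stars}
Consider vertex-disjoint stars of lone edges in $G_S(D)$, with centers $u\in Q$ and nonempty sets of leaves $T_u$. If the leaves of each star are pairwise unrelated, then $\sum_{u\in Q}(|T_u|+1)\le16\ind(D)$.
\end{lemma}

\begin{proof}
Contract the stars and apply the four color theorem. This gives a set $Q'\subseteq Q$ that carries at least a quarter of the sum, such that no edge joins two different stars with centers in $Q'$.

Let $V$ be the set of vertices lying in none of these stars. Join $u\in Q'$ to $v\in V$ if some leaf in $T_u$ is adjacent to $v$. That leaf is unique, because the leaves are unrelated. The resulting graph is simple, planar and bipartite, so each of its subgraphs has at most twice as many edges as vertices. By Hall's theorem it can be oriented with all out-degrees at most two. Obtain $T'_u$ from $T_u$ by discarding the leaves that correspond to edges directed away from $u$. Then $|T'_u|\ge|T_u|-2$.

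Say that two members of $Q'$ {\em conflict} if some $v\in V$ has edges directed to both. Since out-degrees are at most two, the conflicts form a planar graph. By the four color theorem there is a conflict-free set $Q''\subseteq Q'$ with
$$\sum_{u\in Q''}\max\{|T'_u|-1,0\}\ge\tfrac14\sum_{u\in Q'}(|T_u|-3).$$
For each $u\in Q''$ with $T'_u\ne\emptyset$, put all edges from $u$ to $T'_u$ into a set $F$. For every other $u\in Q'$, put one edge of its star into $F$. Then
$$|F|\ge|Q'|+\tfrac14\sum_{u\in Q'}(|T_u|-3)=\tfrac14\sum_{u\in Q'}(|T_u|+1)\ge\tfrac1{16}\sum_{u\in Q}(|T_u|+1).$$

It remains to show that $F$ is independent. A cycle meeting $F$ consists alternately of paths in $F$ and of paths outside $F$, which we call gaps. Each path in $F$ has length at most two. By the choice of $Q'$, and because $G_S(D)$ is simple and bipartite, any edge joining two vertices covered by $F$ belongs to $F$. So each gap has length at least two.

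If at least half of the cycle lies in $F$, then all these paths and gaps have length exactly two. A gap then has the form $tvt'$, where $v\in V$, $t\in T'_u$ and $t'\in T'_{u'}$ for some $u,u'\in Q''$. If $u=u'$, then $t$ and $t'$ are related. If $u\ne u'$, then $u$ and $u'$ conflict, since neither leaf was discarded. Both cases are impossible.
\end{proof}

\section{The main theorems and their proofs}\label{s5}

Throughout this section we write $s=s(D)$, $w=w(D)$ and $\ell=\ell(D)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell_+$ and $\ell_-$ be the numbers of positive and negative lone crossings, and put $N=s-w-1-2\ell_-$. We prove that $E(D)=N$ by induction on $\ell$, allowing $D$ to be disconnected or unreduced. The case $\ell=0$ is Proposition \ref{base}.

Let $f$ be a lone crossing, and let $D_0$ be the result of smoothing it. Then $D_0$ is alternating and $G_S(D_0)=G_S(D)-f$, so the induction hypothesis applies to $D_0$. For either sign of $f$ it gives $E(D_0)=N+1$.

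Case 1. The crossing $f$ is positive. Let $D_-$ be obtained by changing it. This diagram has the same Seifert graph as $D$ and has writhe $w-2$. Its lone crossings form an independent set with $\ell_-+1$ negative members. Proposition \ref{upper} gives $E(D_-)\le N$. Since $P(D)=a^{-2}P(D_-)+a^{-1}zP(D_0)$, we obtain $E(D)=N$.

Case 2. The crossing $f$ is negative. Let $D'$ be obtained by giving the band at $f$ three half twists in place of one. It has $s+2$ Seifert circles and writhe $w-2$, and in $G_S(D')$ the edge $f$ has become a path of three negative lone edges. A cycle of length $2k$ through $f$ becomes a cycle of length $2k+2$ with at most $k$ lone edges. So the lone edges of $D'$ form an independent set, and Proposition \ref{upper} gives
$$E(D')\le(s+2)-(w-2)-1-2(\ell_-+2)=N.$$
Changing one of the three crossings yields $D$, and smoothing it yields $D_0$, up to Reidemeister moves. By \eqref{skein} we have $a^2P(D)=P(D')+azP(D_0)$. The last term has degree $N+2$ in $a$, so again $E(D)=N$.

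Applying the result to $\overline D$ gives $e(D)=-s-w+1+2\ell_+$. Hence $E(D)-e(D)=2(s-\ell)-2$, and $b(L)\ge s-\ell$ by the MFW inequality. The opposite inequality is Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $A$ be the subgraph of $G_S(D)$ formed by the lone edges and their ends, and let $X$ be its vertex set.

(1) The left inequality is Proposition \ref{upper}. Theorem \ref{lower} with $U=0$ and $J=\emptyset$ gives $s-b(L)\le\ell$. It remains to prove that $s-b(L)\le32\ind(D)$.

Choose a minimum vertex cover $Q$ of $A$. By K\H{o}nig's theorem, $A$ has a matching that pairs each $u\in Q$ with a vertex $u^*\notin Q$. Split $X\setminus Q$ into the set $I_0$ of vertices lying on a cycle of $A$, the set $I_1$ of vertices of degree one in $A$, and the remaining set $I_2$. The lone edges meeting $I_2$ form a forest on $I_2\cup Q$ with at least $2|I_2|$ edges. So $|I_2|\le|Q|$.

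For $u\in Q$, let $P_u$ be the set of vertices of $I_1$ joined to $u$ in $A$. If $P_u\ne\emptyset$, apply Lemma \ref{leaves} to get a set $T_u$ and a partition of $P_u$. If $P_u=\emptyset$, put $T_u=\{u^*\}$, and note that $u^*\notin I_1$ in this case. The stars with centers $u$ and leaves $T_u$ satisfy the hypotheses of Lemma \ref{stars}. The total number $q$ of classes is at most $2\sum_u|T_u|$.

For each class $\{t_1,\dots,t_r\}\subseteq P_u$ with $r\ge2$, choose a common neighbor $v\ne u$ and take the $r-1$ squares $ut_1vt_i$ with $2\le i\le r$. The edges $t_iv$ are heavy, because $t_i\in I_1$. Let $U$ be spanned by $Z(A)$ and all these squares. For $i\ge2$ the edge $ut_i$ lies in only one square and in no member of $Z(A)$. Hence
$$\dim U=\dim Z(A)+|I_1|-q\ge\ell-|X|+|I_1|-q.$$
At each vertex of $I_0$ choose one edge lying on a cycle of $A$, and let $J$ be the set of chosen edges. No lone edge joins two vertices of $I_0$, so $|J|=|I_0|$.

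A member of $U$ is the disjoint union of some $x_0\in Z(A)$ and a sum $x_1$ of squares. If $x_0$ contains the edge chosen at a vertex of $I_0$, then it contains another edge at that vertex. These other edges are distinct and lie outside $J$, so at most half of $x_0$ lies in $J$. The set $x_1$ is a sum of paths $utv$ whose lone edges $ut$ are distinct and lie outside $J$. So at most half of $x_1$ is heavy. Thus Theorem \ref{lower} applies, and together with Lemma \ref{stars} it gives
$$s-b(L)\le|X|-|I_1|+q-|I_0|=|Q|+|I_2|+q\le2\sum_{u\in Q}(|T_u|+1)\le32\ind(D).$$

(2) The condition says that the set of all lone edges is independent. If it holds, then $\ind(D)=\ell$, and (1) gives $b(L)=s-\ell$. If it fails, then at least half of the edges of some cycle are lone. Let $U$ be spanned by this cycle and let $J=\emptyset$. Theorem \ref{lower} gives $b(L)\ge s-\ell+1$.

(3) Color the vertices of $G_S(D)$ black and white according to the bipartition. Direct the lone edges from white to black and the heavy edges from black to white. The directed cycles are exactly those along which lone and heavy edges alternate. Let $U$ be spanned by $t$ edge-disjoint directed cycles and let $J=\emptyset$. Theorem \ref{lower} gives $b(L)\ge s-\ell+t$.

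For the converse we use the theorem of Lucchesi and Younger \cite{LY}, as Pachter and Kim \cite{PK} did for forcing sets of matchings. For a planar directed graph it says that the largest number of edge-disjoint directed cycles equals the smallest size of a set of edges meeting every directed cycle. Take such a set $B$ with $|B|=t$. Since the lone edges form a matching, all directed cycles through a given heavy edge continue along the same lone edge. So we may assume that $B$ consists of lone edges.

Let $F$ be the set of the other lone edges. As $F$ is a matching, a cycle with at least half of its edges in $F$ has every second edge in $F$, and its other edges are heavy. It would be a directed cycle missing $B$. Hence $F$ is independent, and
$$s-\ell+t\le b(L)\le s-\ind(D)\le s-|F|=s-\ell+t.$$

(4) If $\ind(D)\ge\ell-1$, the claim follows from (1) and (2). So let $\ind(D)=1$ and $\ell\ge4$. Then any two lone edges lie on a common 4-cycle. We show that there are vertices $u$ and $v$ such that every lone edge lies on a path of length two from $u$ to $v$.

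Suppose first that $A$ is a star with center $u$. Take four leaves $t_1,\dots,t_4$ in cyclic order around $u$, and a 4-cycle $ut_1vt_3$. This cycle separates $t_2$ from $t_4$, so their common neighbor other than $u$ is $v$. Thus any four leaves have a common neighbor other than $u$. Any three of them determine it, since there is no $K_{3,3}$. So a single vertex $v$ is adjacent to all the leaves.

Suppose next that $A$ is not a star. Three disjoint lone edges would span a $K_{3,3}$. So by K\H{o}nig's theorem $A$ has a vertex cover $\{u,u'\}$, and each of $u,u'$ has a lone edge that avoids the other.

If $u$ and $u'$ have the same color, consider a lone edge $ut$. Either $u't$ is a lone edge, or some lone edge at $u'$ is disjoint from $ut$ and the 4-cycle through the two contains $u't$. The same holds with $u$ and $u'$ exchanged, so we may take $v=u'$.

If $u$ and $u'$ have different colors, the 4-cycles through disjoint lone edges show that $X$ spans a complete bipartite graph. By planarity one of its color classes has only two vertices, and these are the required pair.

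Now take the $r\ge2$ paths of length two between $u$ and $v$ that contain a lone edge. Let $U$ be the cycle space of their union. Let $J$ contain one edge from each path that has two lone edges. Then $\dim U=r-1$ and $|J|=\ell-r$, and each path has exactly one edge that is heavy or in $J$. Theorem \ref{lower} gives $b(L)\ge s-1$, and Proposition \ref{upper} gives equality.
\end{proof}

\section{Further discussions}\label{s6}

The last section of \cite{DHL} observes that $m$ lone edges at mutual distance at least two give $b(L)\le s(D)-m$. It asks for which alternating links the MFW bound attains this value. Our results give the following partial answer.

\begin{corollary}
Let $D$ be a connected alternating diagram of $L$ whose lone edges are at mutual distance at least two in $G_S(D)$. If no 4-cycle contains a lone edge and no 6-cycle contains two, then $b(L)$ and the MFW bound both equal $s(D)-\ell(D)$. If $D$ is special, then $b(L)=s(D)-\ell(D)$ without any condition on short cycles.
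\end{corollary}

\begin{proof}
A cycle of length $2k$ with $j$ lone edges has $2k\ge3j$. So $j\le k-1$, with equality only for $(j,k)=(1,2)$ or $(2,3)$. Now apply Theorem \ref{main} and Theorem \ref{main2}(2).
\end{proof}

If \eqref{conj} is true, then $k-2$ can be replaced by $k-1$ in Theorem \ref{main}, and $32$ can be replaced by $1$ in Theorem \ref{main2}. We have not tried to optimize the latter constant. For special diagrams of index one, the proof of Theorem \ref{main2}(4) misses just one configuration. It consists of exactly three lone edges, forming a star whose leaves are pairwise related but have no common neighbor besides the center. There our results give only $s(D)-2\le b(L)\le s(D)-1$.

The restriction to special diagrams enters through Lemma \ref{curve}, which fails in general: the core of a positive Hopf band can be Legendrian with $\tw=0$. The arguments that follow Proposition \ref{code} use only the Seifert graph. A proof of that proposition for all alternating diagrams would therefore extend the whole of Theorem \ref{main2} to them.

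\end{document}
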